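# Actions on dendrons are Rosenthal representable: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and Megrelishvili proved that every continuous group action on a dendron can be represented on a Banach space not containing $\ell_1$. We give a short proof from the definitions. The Banach space is explicit: its norm is the quadratic variation over disjoint connected sets. The proof uses no representation criterion, no $\ell_1$-dichotomy and no structure theory of dendrons.

## 1. Introduction

A *continuum* is a nonempty compact connected Hausdorff space. A continuum $D$ is a *dendron* if any two distinct points $a,b$ are separated by a third point $w$. This means that $D\setminus\{w\}$ is the union of disjoint open sets $P\ni a$ and $Q\ni b$. Metrizability is not assumed.

Let a topological group $G$ act continuously on a compact Hausdorff space $X$. For a real Banach space $V$, let $\operatorname{Is}(V)$ be its group of linear isometries, with the strong operator topology. The action is *Rosenthal representable* if there are a Banach space $V$ containing no isomorphic copy of $\ell_1$, a continuous co-homomorphism $h:G\to\operatorname{Is}(V)$, and a bounded topological embedding $\alpha:X\to(V^*,\text{weak}^*)$, such that

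$$\langle v,\alpha(gx)\rangle=\langle h(g)v,\alpha(x)\rangle\qquad(v\in V,\ g\in G,\ x\in X).$$

A sequence of functions $f_i:X\to\mathbb R$ is *independent* if there are $a<b$ such that, for all disjoint finite index sets $I,J$, some $x$ satisfies $f_i(x)<a$ for $i\in I$ and $f_j(x)>b$ for $j\in J$. The action is *tame* if no orbit $\{f\circ g:g\in G\}$, with $f\in C(X)$, contains an independent sequence.

**Theorem** (Glasner–Megrelishvili [5, Theorem 1.3 and §3]). *Every continuous action of a topological group on a dendron $D$ is Rosenthal representable and tame. Moreover, the homeomorphism group $H(D)$, with the compact-open topology, embeds as a topological group in $\operatorname{Is}(V)$ for a Banach space $V$ not containing $\ell_1$.*

### Previous proofs

The proofs known to us are the two in [5, §§3–4] and Megrelishvili's 2026 extension to compact median algebras of finite rank [10]. Each has three steps.

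1. **Continuous monotone functions separate points.** In [5] this uses retractions onto generalized arcs, the structure theory of dendrons [11], and Nachbin's theorem on ordered spaces. In [10] it uses separation theorems for topological median algebras.

2. **Monotone functions contain no independent sequence.** In [5, §3] this is proved through fragmentability. The median arguments of [5, §4] and [10] are much shorter, and give the simplest previous proofs.

3. **A representation criterion is applied.** An invariant, bounded, point-separating family of continuous functions with no independent sequence yields a Rosenthal representation [4, Theorem 6.10]. This criterion contains all the Banach space work. Its proof uses the Davis–Figiel–Johnson–Pełczyński construction [2] and the theory of Rosenthal, Bourgain, Fremlin and Talagrand.

### What is new

We replace all three steps, including the proof of the criterion. To every continuum $X$ we attach an explicit Banach space $V(X)$, and two square-sum estimates show that it never contains $\ell_1$ (§2). The dendron hypothesis is used just once, to run Urysohn's construction with one-point boundaries (§3). To our knowledge, this proof and Proposition 2 for general continua are new.

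Sections 2–4 are the whole proof. Beyond basic topology and normed spaces, representability needs only two textbook facts.

**(U) Urysohn's construction** [3, §1.5]. Let $U_r$ be open sets indexed by the dyadic rationals of $[0,1]$, with $\overline{U_r}\subset U_s$ for $r<s$. Then $f(x)=\inf(\{r:x\in U_r\}\cup\{1\})$ is continuous.

**(B) Boundary bumping** [3, §6.1]. If $K$ is a proper closed subset of a continuum $X$, then every component of $K$ meets $\partial K$.

For (B), recall that a component of the compact Hausdorff space $K$ is an intersection of clopen subsets of $K$. If it missed $\partial K$, then by compactness so would some nonempty clopen subset of $K$. That subset would be clopen in $X$, which is impossible.

For tameness we also use the Stone–Weierstrass theorem. An appendix, not needed for the Theorem, recovers the companion results of [5] on median pretrees and regular continua.

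Quadratic variation norms in Banach space theory go back to James. For $X=[0,1]$, our space is essentially the James function space of Lindenstrauss and Stegall [7], where the absence of $\ell_1$ is known; see also [6, 1]. The proof of Proposition 2 is a gliding hump argument of the usual kind. Bounded variation on median pretrees was studied in [9], in connection with Helly's selection theorem.

## 2. A Banach space for every continuum

Let $X$ be a continuum. For $f\in C(X)$ and $p=1,2$, put

$$v_p(f)=\sup_{\mathcal C}\Big(\sum_{C\in\mathcal C}\big(\operatorname{diam}f(C)\big)^p\Big)^{1/p},$$

where $\mathcal C$ ranges over the finite families of pairwise disjoint nonempty connected subsets of $X$. The quantity $\operatorname{diam}f(C)$ is a seminorm in $f$, and is at most $2\|f\|_\infty$. Hence

$$B=\{f\in C(X):v_1(f)<\infty\}$$

is a vector space, $v_1$ and $v_2$ are seminorms on it, and for $f,k\in B$,

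$$v_2(f)^2\le 2\|f\|_\infty\,v_1(f),\tag{1}$$

$$v_2(f+k)^2\le v_2(f)^2+v_2(k)^2+4\|k\|_\infty\,v_1(f).\tag{2}$$

Let $V=V(X)$ be the completion of $B$ in the norm

$$\|f\|=\max\{\|f\|_\infty,\ v_2(f)\}.$$

**Lemma 1.** *If $f_1,\dots,f_n$ lie in the unit ball of $B$, there are signs $\varepsilon_i=\pm1$ with*

$$\Big\|\sum_{i=1}^n\varepsilon_if_i\Big\|_\infty\le 3n^{3/4}.$$

*Proof.* Give $\mathbb R^n$ the Euclidean norm. Put $F=(f_1,\dots,f_n):X\to\mathbb R^n$ and $r=n^{1/4}$. Choose a maximal set $x_1,\dots,x_N\in X$ whose images are pairwise more than $2r$ apart. It is finite because $F$ is bounded. We claim that

$$Nr^2\le n.\tag{3}$$

This is clear for $N=1$. For $N\ge2$, the closed sets $K_j=\{x:|F(x)-F(x_j)|\le r\}$ are nonempty and disjoint, hence proper. By (B), the component of $x_j$ in $K_j$ contains a point $y_j$ with $|F(y_j)-F(x_j)|=r$. These components are disjoint connected sets, so

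$$Nr^2=\sum_{i=1}^n\sum_{j=1}^N|f_i(y_j)-f_i(x_j)|^2\le\sum_{i=1}^n v_2(f_i)^2\le n.$$

This proves (3), that is, $N\le\sqrt n$.

The average of $\sum_j\langle\varepsilon,F(x_j)\rangle^2$ over all $\varepsilon\in\{\pm1\}^n$ equals $\sum_j|F(x_j)|^2\le Nn\le n^{3/2}$. So some $\varepsilon$ satisfies $|\langle\varepsilon,F(x_j)\rangle|\le n^{3/4}$ for all $j$. By maximality, every $F(x)$ is within $2r$ of some $F(x_j)$. Therefore

$$|\langle\varepsilon,F(x)\rangle|\le n^{3/4}+2r\sqrt n=3n^{3/4}.\qquad\blacksquare$$

**Proposition 2.** *For every continuum $X$, the space $V(X)$ contains no isomorphic copy of $\ell_1$.*

*Proof.* Otherwise there are $c>0$ and a sequence $(e_i)$ in the unit ball of $V$ with $\|\sum a_ie_i\|\ge2c\sum|a_i|$ for all finite sums. Choose $f_i$ in the unit ball of $B$ with $\|f_i-e_i\|\le c$. Then

$$\Big\|\sum a_if_i\Big\|\ge c\sum|a_i|.\tag{4}$$

Put $s_0=0$, and inductively $s_m=s_{m-1}+k_m$, where $k_m=\frac1n\sum\pm f_i$ is a signed average of $n$ terms not used before. Taking $n$ large and the signs from Lemma 1, we can arrange that

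$$\|k_m\|_\infty\le2^{-m}\qquad\text{and}\qquad\|k_m\|_\infty\,v_1(s_{m-1})\le1.$$

Since $v_2(k_m)\le1$, inequality (2) gives $v_2(s_m)^2\le v_2(s_{m-1})^2+5$. Also $\|s_m\|_\infty\le1$. Thus $\|s_m\|\le\sqrt{5m}$.

But the absolute values of the coefficients of $s_m$ sum to $m$, so (4) gives $\|s_m\|\ge cm$. This is impossible for large $m$. $\blacksquare$

## 3. Urysohn's lemma on a dendron

**Lemma 3.** *If $u\ne v$ are points of a dendron $D$, there is $f\in C(D)$ with $f(u)=0$, $f(v)=1$ and $v_1(f)\le1$.*

*Proof.* Call a pair $(U,a)$ a *cut* if $U$ is open, $a\notin U$, and $U\cup\{a\}$ is closed. Write $(U,a)<(U',b)$ if $U\cup\{a\}\subset U'$. This relation is transitive.

Between any two cuts $(U,a)<(U',b)$ there is a third. Indeed $a\ne b$, so we can write $D\setminus\{w\}=P\sqcup Q$ with $P\ni a$ and $Q\ni b$ open. Put

$$W=U\cup(P\cap U').$$

Then $W$ is open and $U\cup\{a\}\subset W\subset U'$. Since $a\in W$ and $b\notin P\cup\{w\}$,

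$$W\cup(\{w\}\cap U')=(U\cup\{a\})\cup\big((P\cup\{w\})\cap(U'\cup\{b\})\big),$$

and the right side is closed. The open set $W$ contains $a$ but not $b$, so by connectedness it is not closed. Hence $w\in U'\setminus W$, and $(W,w)$ is a cut between the given two.

Start with the cuts $(U_0,w_0)=(\varnothing,u)$ and $(U_1,w_1)=(D\setminus\{v\},v)$. Repeated insertion gives cuts $(U_r,w_r)$ increasing with the dyadic rational $r\in[0,1]$. The function $f:D\to[0,1]$ from (U) is continuous, with $f(u)=0$ and $f(v)=1$.

Suppose $C$ is connected and a dyadic $r$ lies in the interior of the interval $f(C)$. Then $C$ meets both $U_r$ and its complement. So it meets $\partial U_r\subset\{w_r\}$, that is, $w_r\in C$. Consequently, disjoint connected sets are mapped to subintervals of $[0,1]$ with disjoint interiors. Their lengths sum to at most $1$. $\blacksquare$

## 4. Proof of the Theorem

Take $X=D$ in §2. By Proposition 2, $V$ does not contain $\ell_1$. By Lemma 3, $B$ separates the points of $D$. For $f\in B$ define

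$$h(g)f=f\circ g,\qquad\langle f,\alpha(x)\rangle=f(x).$$

**Representability.** A homeomorphism permutes the families $\mathcal C$, so it preserves $v_1$ and $v_2$. Thus $h(g)$ extends to a linear isometry of $V$ onto itself, and $h(gg')=h(g')h(g)$.

If $g\to g_0$ and $f\in B$, then $\|f\circ g-f\circ g_0\|_\infty\to0$, because the action is continuous and $D$ is compact. By (1),

$$v_2(f\circ g-f\circ g_0)^2\le4v_1(f)\,\|f\circ g-f\circ g_0\|_\infty\to0.$$

Since $B$ is dense and the $h(g)$ are isometries, $h$ is strongly continuous.

Each $\alpha(x)$ extends to a functional on $V$ of norm at most $1$. For $v\in V$, the function $x\mapsto\langle v,\alpha(x)\rangle$ is a uniform limit of members of $B$, so $\alpha$ is weak-star continuous. It is injective because $B$ separates points, and is therefore an embedding of the compact space $D$. The identity $\langle v,\alpha(gx)\rangle=\langle h(g)v,\alpha(x)\rangle$ holds on $B$ by definition, and on $V$ by density.

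**The group $H(D)$.** Take $G=H(D)$. Since $B$ separates points, $h$ is injective and $B$ generates the unique uniformity of $D$. If $h(g_\lambda)\to h(g)$ strongly, then $f\circ g_\lambda\to f\circ g$ uniformly for every $f\in B$. Hence $g_\lambda\to g$ uniformly, that is, in $H(D)$. So $g\mapsto h(g^{-1})$ is an embedding of topological groups.

**Tameness.** We have $v_1(fk)\le\|f\|_\infty v_1(k)+\|k\|_\infty v_1(f)$, so $B$ is a unital algebra. By Stone–Weierstrass it is uniformly dense in $C(D)$.

Suppose $f\in C(D)$ and $(f\circ g_i)$ is independent, with levels $a<b$. Put $\delta=(b-a)/4$, and choose $k\in B$ with $\|f-k\|_\infty<\delta$. For any signs $\varepsilon_1,\dots,\varepsilon_n$, independence gives points $x,y$ with $\varepsilon_i\big(f(g_ix)-f(g_iy)\big)>4\delta$ for all $i\le n$. The corresponding differences for $k$ exceed $2\delta$. Hence

$$\Big\|\sum_{i=1}^n\varepsilon_i\,k\circ g_i\Big\|_\infty>n\delta\quad\text{for every choice of signs.}$$

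For large $n$ this contradicts the bound $3\|k\|n^{3/4}$ from Lemma 1. The Theorem is proved. $\blacksquare$

## Appendix. The companion results

### A. Compact median pretrees

A *pretree* is a set $X$ with intervals $[a,b]\subset X$ satisfying:

- (P1) $a,b\in[a,b]=[b,a]$.
- (P2) If $c\in[a,b]$ and $b\in[a,c]$, then $b=c$.
- (P3) $[a,b]\subset[a,c]\cup[c,b]$.

It is *median* if $[a,b]\cap[b,c]\cap[a,c]$ is never empty. Its topology has as closed subbase the *shadows* $\{x:a\in[x,b]\}$, $a\ne b$.

We use one basic fact about pretrees [8, Lemma 3.3]; see also [9, §2.1]. Each interval $[a,b]$ is linearly ordered from $a$ to $b$, and for $x\le y$ in it, $[x,y]$ is the corresponding order interval.

**Theorem A** ([5, §4]). *The Theorem holds for compact median pretrees, with homeomorphisms required to satisfy $g[a,b]=[ga,gb]$.*

*Proof.* In the definition of $v_p$, let $\mathcal C$ range over the finite families of intervals any two of which share at most one point. These families are permuted by the group. Only inequality (3) and Lemma 3 need new proofs.

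*Inequality (3).* We show that any even number of distinct points can be paired so that the intervals joining the pairs form such a family. Consider all intervals with endpoints among the given points. Whenever two of them share more than one point, put two shared points into a finite set $S$. Choose a pairing that minimizes $\sum|[a,b]\cap S|$.

Suppose two of its intervals $[a,b]$ and $[c,d]$ share distinct points $p,q\in S$. Label the endpoints so that $p$ precedes $q$ in both. By (P3),

$$[a,c]\subset[a,p]\cup[c,p],\qquad[b,d]\subset[q,b]\cup[q,d].$$

Here $[a,p]$ and $[q,b]$ are disjoint subsets of $[a,b]$, while $[c,p]$ and $[q,d]$ are disjoint subsets of $[c,d]$. The two sets in the first union share $p$, and those in the second share $q$. So pairing $a$ with $c$ and $b$ with $d$ lowers the sum, a contradiction.

For $N\ge2$, we thus obtain $\lfloor N/2\rfloor\ge N/4$ pairs among the points $x_j$ of Lemma 1, and

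$$Nr^2\le\sum_{\text{pairs }\{a,b\}}|F(a)-F(b)|^2\le\sum_i v_2(f_i)^2\le n.$$

*Lemma 3.* Order $[u,v]$ from $u$ to $v$. Suppose first that it contains $a<b$ with $[a,b]=\{a,b\}$. By the median property and (P2), the closed sets $\{x:a\in[x,b]\}\ni u$ and $\{x:b\in[x,a]\}\ni v$ partition $X$. By (P3), an interval meeting both sets contains $a$ and $b$. So the indicator of the second set has $v_1\le1$, as required.

Otherwise $[u,v]$ is densely ordered. Choose points $w_r\in[u,v]$ strictly increasing with the dyadic $r$, with $w_0=u$ and $w_1=v$. The set $U_r=\{x:w_r\notin[u,x]\}$ is open, the set $L_r=\{x:w_r\in[x,v]\}$ is closed, and $U_r\subset L_r$ by (P3).

Also $L_r\subset U_s$ for $r<s$. Indeed, if $w_r\in[x,v]$ and $w_s\in[u,x]$, then the orders of these two intervals give $w_r\in[x,w_s]$ and $w_s\in[x,w_r]$, contrary to (P2).

So (U) gives a continuous $f$ with $f(u)=0$ and $f(v)=1$. If $f(x)<r<f(y)$, then $w_r\in[u,y]\setminus[u,x]\subset[x,y]$. Hence the open intervals $(\inf_Cf,\sup_Cf)$, $C\in\mathcal C$, are disjoint: otherwise two members of $\mathcal C$ would share infinitely many points $w_r$. Thus $v_1(f)\le1$. $\blacksquare$

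### B. Regular continua

A continuum is *regular* if it has a base of open sets with finite boundaries. An action is *null* if, for every finite open cover $\mathcal U$ and every sequence $(g_i)$ in $G$, the least size $N_n$ of a subcover of $\bigvee_{i\le n}g_i\mathcal U$ satisfies $n^{-1}\log N_n\to0$. The following proof is a condensed form of Seidler's boundary count [12], which is also the method of [5].

**Theorem B** ([5, Theorem 1.2]). *Every action by homeomorphisms on a regular continuum $X$ is null.*

*Proof.* After refining $\mathcal U$, we may assume that the boundaries of its members lie in a nonempty finite set $P$. Every member of $\bigvee_{i\le n}g_i\mathcal U$ then has its boundary in $P_n=\bigcup_{i\le n}g_iP$. For each point of $P_n$, choose one member containing it. The union $W$ of the chosen sets is nonempty and open, and $\partial W\subset P_n\subset W$. So $W$ is also closed, and $W=X$. Hence $N_n\le n|P|$. $\blacksquare$

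## References

1. S. A. Argyros, A. Manoussakis, M. Petrakis, *Function spaces not containing $\ell_1$*, Israel J. Math. 135 (2003); arXiv:1210.2379.
2. W. J. Davis, T. Figiel, W. B. Johnson, A. Pełczyński, *Factoring weakly compact operators*, J. Funct. Anal. 17 (1974).
3. R. Engelking, *General Topology*, Heldermann, Berlin, 1989.
4. E. Glasner, M. Megrelishvili, *Representations of dynamical systems on Banach spaces not containing $\ell_1$*, Trans. Amer. Math. Soc. 364 (2012); arXiv:0803.2320.
5. E. Glasner, M. Megrelishvili, *Group actions on treelike compact spaces*, Sci. China Math. 62 (2019); arXiv:1806.09876.
6. S. V. Kisliakov, *A remark on the space of functions of bounded $p$-variation*, Math. Nachr. 119 (1984).
7. J. Lindenstrauss, C. Stegall, *Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable*, Studia Math. 54 (1975).
8. A. V. Malyutin, *Pretrees and the shadow topology*, St. Petersburg Math. J. 26 (2015).
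9. M. Megrelishvili, *Median pretrees and functions of bounded variation*, arXiv:1912.11452.
10. M. Megrelishvili, *Tameness of actions on finite-rank median algebras*, arXiv:2601.01681 (2026).
11. J. van Mill, E. Wattel, *Dendrons*, in: Topology and Order Structures, Part 1, Math. Centre Tracts 142, Amsterdam, 1981.
12. G. T. Seidler, *The topological entropy of homeomorphisms on one-dimensional continua*, Proc. Amer. Math. Soc. 108 (1990).
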